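\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{wtw}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{tw}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\newtheorem*{rems}{Remarks}
\newtheorem*{que}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\wK}{\widetilde K}

\title[Ideal boundaries of AHA groups]{Ideal boundaries of asymptotically hereditarily aspherical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every $\cZ$-boundary of an asymptotically hereditarily aspherical group is strongly hereditarily aspherical. This covers all systolic groups, hyperbolic or not. For hyperbolic groups we prove a strong converse: such a group is asymptotically hereditarily aspherical as soon as its boundary is shape aspherical.
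\end{abstract}

\maketitle

\section{Introduction}

Systolic groups, introduced by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS1} and by Haglund \cite{Hag}, can have arbitrarily large dimension, yet at large scale all their subsets look aspherical. This property was isolated in \cite{JS2} and named \emph{asymptotic hereditary asphericity} (AHA). Its counterpart for compact spaces is Daverman's \emph{strong hereditary asphericity} \cite{Da}, which prevents cell-like maps from raising dimension.

Osajda \cite{O1} proved that the boundary of a $7$-systolic group is strongly hereditarily aspherical, and asked whether the same holds for all hyperbolic systolic groups. He later extended the theorem to a class of negatively curved weakly systolic complexes \cite[Theorem 8.11]{O2}. Both proofs use an explicit inverse system of combinatorial spheres. Osajda and \'Swi\k{a}tkowski \cite{OS} showed that boundaries of hyperbolic AHA groups, of CAT(0) AHA groups and of systolic groups contain no $2$-disc. They left open whether boundaries of AHA groups are hereditarily aspherical. Our first result answers both questions.

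\begin{wtw}[Theorem \ref{main} in Section \ref{bd}]
Every $\cZ$-boundary of an AHA group is a strongly hereditarily aspherical compactum.
\end{wtw}

Examples of $\cZ$-boundaries are Gromov boundaries, CAT(0) boundaries, and the boundaries of arbitrary systolic groups constructed by Osajda and Przytycki \cite{OP}. For hyperbolic groups the hypothesis of the theorem cannot be weakened, and in fact much more is true.

\begin{wtw}[Theorem \ref{equiv} in Section \ref{hyp}]
For a hyperbolic group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is AHA;
\item $\partial G$ is strongly hereditarily aspherical;
\item every closed subset of $\partial G$ is shape aspherical;
\item $\partial G$ is shape aspherical.
\end{enumerate}
\end{wtw}

Condition (4) says that $G$ is aspherical at infinity, and (1)$\Rightarrow$(4) is \cite[Theorem D]{OS}. Note that (4) makes no mention of subsets. Since it holds whenever $\dim\partial G\le 1$, we obtain the hyperbolic case of the coarse variant of Whitehead's asphericity conjecture posed in \cite{OS}.

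\begin{wtw}[Corollary \ref{white} in Section \ref{hyp}]
A hyperbolic group whose virtual cohomological dimension or asymptotic dimension is at most $2$ is AHA.
\end{wtw}

The proofs go through one condition on a compactum, called (D): planar surfaces mapped to it at a fine scale have degree zero over the plane. In Section \ref{planar} we show that (D) allows us to factor maps between Rips complexes through aspherical complexes. In Section \ref{bd} we deduce strong hereditary asphericity from (D), and (D) from AHA. In Section \ref{hyp} we show that a shape aspherical boundary of a hyperbolic group satisfies (D) with linear control, and that this implies AHA.

Several ideas are borrowed. The construction in Proposition \ref{res} follows the pattern of the Edwards--Walsh resolution \cite{Wa}, with $\pi_1$-injective aspherical blocks as in hyperbolization \cite{DJ}; compare also \cite{Da,DD}. Testing the boundary against spheres in the group is in the spirit of the no-disc theorem of \cite{OS}. The descending induction in Lemma \ref{linear} adapts to universal covers an argument of Bestvina and Mess \cite{BM}. Self-similarity of the boundary was used to obtain linear control in dimension theory by Buyalo and Lebedeva \cite{BL}.

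\section{Preliminaries}\label{pre}

\subsection{Complexes and surfaces}
A space is \emph{aspherical} if every map of $S^k$ into it, $k\ge2$, is null-homotopic; it may be disconnected or empty. A map is \emph{$\pi_1$-injective} if it is injective on fundamental groups at every base point. We use the following form of a theorem of Whitehead; see \cite[Section 1.B]{Hat}.

\begin{lem}\label{wh}
Let a CW complex be the union of aspherical subcomplexes $Y_1,Y_2$. Suppose that $Y_1\cap Y_2$ is aspherical and $\pi_1$-injective in both. Then $Y_1\cup Y_2$ is aspherical, and $Y_1,Y_2$ are $\pi_1$-injective in it.
\end{lem}

For a subset $F$ of a metric space, the \emph{Rips complex} $P_\delta(F)$ has as simplices the finite subsets of $F$ of diameter at most $\delta$. The \emph{vertices of a point} of $P_\delta(F)$ are those of the smallest simplex containing it. A function $g\colon F\to\R^m$ is always extended affinely to $P_\delta(F)$. If $g$ is $1$-Lipschitz, its value at a point differs by at most $\delta$ from its value at any vertex of that point. The plane $\R^2$ carries the maximum norm.

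A metric space is \emph{doubling} if every ball is covered by a bounded number of balls of half the radius. A set is \emph{$\rho$-separated} if its distinct points are at distance at least $\rho$.

A \emph{planar surface} is a compact connected PL subsurface $\Sigma$ of $\R^2$. If a map defined on $\Sigma$ is null-homotopic on all boundary circles but possibly one, then it is trivial on $\pi_1(\Sigma)$. For $h\colon\Sigma\to\R^2$ with $0\notin h(\partial\Sigma)$, let $\deg h$ be the total winding number of $h|_{\partial\Sigma}$ about $0$. If $\deg h=0$ and $h(\partial\Sigma)$ lies in a punctured square $\{0<|w|<r\}$, then by Hopf's theorem $h|_{\partial\Sigma}$ extends to a map of $\Sigma$ into that punctured square. Subsurfaces, which may be disconnected, are always compact and PL. A compact subset of a surface has arbitrarily small neighbourhoods that are subsurfaces.

\subsection{Groups and their boundaries}
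A metric space $X$ is \emph{AHA} if for every $r>0$ there is $R\ge r$ such that, for all $A\subset X$ and $k\ge2$, every map $S^k\to P_r(A)$ is null-homotopic in $P_R(A)$. It suffices to consider finite sets $A$. The property is invariant under coarse equivalence, so it makes sense for finitely generated groups, and systolic groups have it \cite{JS2}.

Let $(X,d_X)$ be a proper metric space. A \emph{controlled $\cZ$-compactification} of $X$ is a compactification $\overline X=X\sqcup Z$, with a metric $d$, such that:
\begin{itemize}
\item $\overline X$ is an absolute retract;
\item $Z$ is a \emph{$\cZ$-set}: there is a homotopy $H_t\colon\overline X\to\overline X$ with $H_0=\mathrm{id}$ and $H_t(\overline X)\subset X$ for $t>0$;
\item for every $R$, the $d$-diameter of the $d_X$-ball of radius $R$ about $x$ tends to $0$ as $x$ leaves the compact subsets of $X$.
\end{itemize}
If a group $G$ acts geometrically on $X$, then $Z$ is a \emph{$\cZ$-boundary} of $G$, and $X$ is coarsely equivalent to $G$; see \cite{Be,Dr,GM}. Gromov boundaries of hyperbolic groups \cite{BM} and boundaries of systolic groups \cite[Theorem 6.3]{OP} are $\cZ$-boundaries.

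\subsection{Strongly hereditarily aspherical compacta}\label{sha}
Let $Q=\prod_{i\ge1}[0,2^{-i}]\subset\ell^2$ be the Hilbert cube. A compactum $Z$ is \emph{strongly hereditarily aspherical} \cite{Da} if it has an embedding in $Q$ with the following property: for every $\theta>0$, it is covered by open subsets of $Q$ of diameter less than $\theta$, all of whose unions are aspherical.

A compactum $Z\subset Q$ is \emph{shape aspherical} if, for each $k\ge2$, every neighbourhood $U$ of $Z$ contains a neighbourhood in which all $k$-spheres are null-homotopic in $U$. Affine extension maps fine Rips complexes of $Z$ into small neighbourhoods of $Z$, and partitions of unity give maps back. The composites are homotopic to inclusions. So an equivalent condition is:
\begin{equation}\label{uv}
\text{for all $k\ge2$, $\eps>0$ there is $\delta>0$ such that $P_\delta(Z)\to P_\eps(Z)$ is trivial on $\pi_k$.}
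\end{equation}
Every closed subset $F$ of a strongly hereditarily aspherical compactum is shape aspherical, since the members of the cover that meet $F$ form a small aspherical neighbourhood of $F$.

We need three facts on $Q$-manifolds \cite[Theorems 44.1, 18.2, 16.2]{Ch}. A \emph{$\cZ$-embedding} is a closed embedding onto a $\cZ$-set.
\begin{itemize}
\item[(Q1)] The product of a locally finite CW complex with $Q$ is a $Q$-manifold.
\item[(Q2)] Suppose a proper map between $Q$-manifolds is a $\cZ$-embedding on a closed subset. Then it can be approximated by $\cZ$-embeddings that agree with it on that subset.
\item[(Q3)] A $\cZ$-embedding $M\to M'$ of $Q$-manifolds extends to an open embedding $M\times[0,1)\to M'$.
\end{itemize}

\section{Planar surfaces}\label{planar}

In this section $(Z,d)$ is a compact metric space.

\begin{de}
We say that $D(\eps,\delta)$ holds if $\deg(gf)=0$ whenever $g\colon Z\to\R^2$ is $1$-Lipschitz, $\Sigma$ is a planar surface, and $f\colon\Sigma\to P_\delta(Z)$ is a map with $|gf|\ge\eps$ on $\partial\Sigma$.

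The space $Z$ \emph{satisfies} (D) if for every $\eps>0$ there is $\delta>0$ such that $D(\eps,\delta)$ holds. It satisfies (D) \emph{linearly} if it is doubling and there is $\lambda>0$ such that $D(\eps,\lambda\eps)$ holds for all $\eps>0$.
\end{de}

Although (D) concerns only degrees, it controls fundamental groups.

\begin{lem}\label{inj}
Let $Z$ satisfy {\rm(D)}. For every $\eps>0$ there is $0<\delta\le\eps/2$ with the following property. For every $F\subset Z$ and every cellular map $\varphi\colon P_\eps(F)\to Y$ to a CW complex, the inclusion
$$Y\longrightarrow Y\cup_\varphi P_\delta(Z)$$
is $\pi_1$-injective, where $P_\delta(Z)$ is attached along $P_\delta(F)$. If $Z$ satisfies {\rm(D)} linearly, then $\delta/\eps$ can be taken independent of $\eps$.
\end{lem}

\begin{proof}
Put $\rho=\eps/20$ and let $V$ be a maximal $\rho$-separated subset of $Z$. Split $V$ into classes $V_1,\dots,V_m$ so that distinct points of one class are more than $5\rho$ apart. If $Z$ is doubling, $m$ can be taken independent of $\rho$. Put $\eta=\rho/(12m)$ and choose $\delta\le\eta$ such that $D(\eta,\delta)$ holds.

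We may assume $F\ne\emptyset$. Let $F^+=\{z: d(z,F)\le7\rho\}$ and $T=P_{4\rho}(F^+)$. A retraction $F^+\to F$ moving points by less than $8\rho$ gives a simplicial map $r\colon T\to P_\eps(F)$. Put
$$C=\{z:4\rho\le d(z,F)\le6\rho\},\qquad C_j=\{z\in C:d(z,V_j)\le\rho\}.$$
Omit the empty sets $C_j$; this only decreases $m$. Let $W_j=C_1\cup\dots\cup C_j$ and $s_j=6(m-j)\eta$. Then $W_m=C$, and $s_j+12\eta\le\rho$ for $j\ge 1$. For a map $f$ into $P_\delta(Z)$ and $S\subset Z$, write $d_S$ for the composite of $f$ with the affine extension of $d(\cdot,S)$.

\smallskip
\noindent\emph{Claim.} Let $\Sigma$ be a planar surface and $f\colon(\Sigma,\partial\Sigma)\to(P_\delta(Z),P_\delta(F))$ a map. If $d_{W_j}\le s_j$ on a loop $\gamma$ in $\Sigma$, then $f\gamma$ is a null-homotopic loop in $T$.
\smallskip

First observe:
\begin{equation}\label{small}
\text{if $d_{C_j}\le\rho-\eta$ on a loop $\gamma$, then $f\gamma$ is a null-homotopic loop in $T$.}
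\end{equation}
Indeed, the vertices of the points of $f\gamma$ lie in $F^+$ and within $2\rho$ of $V_j$. By connectedness they all lie within $2\rho$ of a single point of $V_j$, so they span a simplex of $T$. This proves the Claim for $j=1$.

Let $j>1$ and argue by induction. Consider the map $g=(t,u)\colon\Sigma\to\R^2$, where
$$t=d_{W_j}-s_j-3\eta,\qquad u=d_{C_j}-s_j-9\eta .$$
On $\partial\Sigma$ we have $d_{W_j}\ge4\rho$, so $t>2\eta$ there. Choose a subsurface $\Sigma'$ with
$$\{|g|\le\eta\}\subset\inte\Sigma'\subset\Sigma'\subset\{|g|<2\eta\}.$$
By $D(\eta,\delta)$, the map $g$ has degree zero on every component of $\Sigma'$. Hence there is a map $h=(t',u')\colon\Sigma\to\R^2\setminus\{0\}$ with $h=g$ outside $\inte\Sigma'$ and $|h|<2\eta$ on $\Sigma'$. Thus at each point either $h=g$, or both $|h|$ and $|g|$ are less than $2\eta$.

Since $h$ misses $0$, the open set $\{t'<0\}\cup\{t'<2\eta,\ u'\ne0\}$ contains the compact set $\{t'\le0\}$. It is disjoint from $\partial\Sigma$. Inside it choose a subsurface $\Sigma''$ containing $\{t'\le0\}$ in its interior. On $\Sigma''$ we have $t<2\eta$, that is, $d_{W_j}<s_j+5\eta$. Hence $f(\Sigma'')\subset T$. On $\gamma$ we have $t\le-3\eta$, so $t'=t<0$ and $\gamma$ lies in $\Sigma''$. The components of $\Sigma''$ are planar, so it suffices to show that $f\beta$ is null-homotopic in $T$ for each boundary circle $\beta$ of $\Sigma''$.

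On $\beta$ we have $t'>0$, so $u'$ does not vanish and has constant sign. If $u'<0$ on $\beta$, then $u<2\eta$. So $d_{C_j}<s_j+11\eta\le\rho-\eta$ on $\beta$, and \eqref{small} applies. If $u'>0$ on $\beta$, then $u>-2\eta$, so $d_{C_j}>s_j+7\eta$. Every vertex $z$ of a point of $f\beta$ then satisfies
$$d(z,W_j)<s_j+6\eta<d(z,C_j),$$
whence $d(z,W_{j-1})=d(z,W_j)$. So $d_{W_{j-1}}\le s_{j-1}$ on $\beta$, and the induction hypothesis applies. The Claim follows.

Now let a loop in $Y$ be null-homotopic in $Y\cup_\varphi P_\delta(Z)$. It then bounds a disc $\mathbb D$ in the double mapping cylinder of $Y\leftarrow P_\delta(F)\to P_\delta(Z)$. Cut $\mathbb D$ along circles that map into the open cylinder, and retract the two sides onto the two ends. We obtain a subsurface $\Sigma\subset\inte\mathbb D$, possibly disconnected, and maps
$$f\colon(\Sigma,\partial\Sigma)\to(P_\delta(Z),P_\delta(F)),\qquad e\colon\mathbb D\setminus\inte\Sigma\to Y,$$
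where $e$ is the given loop on $\partial\mathbb D$ and $e=\varphi f$ on $\partial\Sigma$.

Choose a subsurface $\Sigma_1\subset\Sigma$ with $\{d_F\ge5\rho\}\subset\inte\Sigma_1\subset\Sigma_1\subset\{d_F>5\rho-\eta\}$. Then $f$ maps $\Sigma\setminus\inte\Sigma_1$ into $T$, and we extend $e$ over this set by $\varphi rf$. All vertices of points of $f(\partial\Sigma_1)$ lie in $C$. By the Claim with $j=m$, the map $e$ is null-homotopic on every circle of $\partial\Sigma_1$. Considering the component of $\mathbb D\setminus\inte\Sigma_1$ that contains $\partial\mathbb D$, we see that the given loop is null-homotopic in $Y$.
\end{proof}

The next proposition is the main tool. Part (2) is used in Section \ref{bd} and part (1) in Section \ref{hyp}.

\begin{prop}\label{res}
Let $Z$ satisfy {\rm(D)}. For every $\eps>0$ there is $0<\delta\le\eps$ with the following property. For all finite sets $B\subset A\subset Z$ there are a countable CW pair $(Y,Y^B)$ containing $(P_\delta(A),P_\delta(B))$ and a cellular map
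$$q\colon(Y,Y^B)\to(P_\eps(A),P_\eps(B))$$
extending the inclusion, such that:
\begin{enumerate}
\item for every cellular map $\varphi\colon Y^B\to W$ to an aspherical CW complex, $W\cup_\varphi Y$ is aspherical;
\item if $B=\emptyset$, then $Y$ is covered by finitely many subcomplexes, each mapped by $q$ into a simplex, all of whose unions are aspherical.
\end{enumerate}
If $Z$ satisfies {\rm(D)} linearly, then $\delta/\eps$ can be taken independent of $\eps$.
\end{prop}

\begin{proof}
Put $\rho=\eps/8$. Let $n$ bound the cardinality of $\rho$-separated subsets of $Z$ of diameter at most $4\rho$. If $Z$ is doubling, $n$ can be taken independent of $\rho$. Let $\delta_{-1}=\rho/4$, let $\delta_k$ be the number that Lemma \ref{inj} gives for $\delta_{k-1}$, and put $\delta=\delta_n$.

\emph{Step 1: a nerve.} Let $V$ be a maximal $\rho$-separated subset of $A$ and let $N=P_{4\rho}(V)$, so that $\dim N\le n$. Let $N_B$ be the full subcomplex of $N$ spanned by the vertices at distance less than $2\rho$ from $B$. For $z\in A$ choose $\nu(z)\in V$ with $d(z,\nu(z))<\rho$. For $0<s\le\rho/4$ and a simplex $\tau$ of $P_s(A)$ put
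$$\ell_s(\tau)=\{v\in V: d(v,z)<2\rho-2s\text{ for some vertex $z$ of }\tau\}.$$
This is a simplex of $N$ containing $\nu(\tau)$. For a subcomplex $K\subset N$, let $U_K(s)$ be the subcomplex of $P_s(A)$ formed by the simplices $\tau$ with $\ell_s(\tau)\in K$. We identify a simplex of $N$ with the complex of its faces.

The assignment $K\mapsto U_K(s)$ preserves unions and intersections, and $U_K(s')\subset U_K(s)$ for $s'\le s$. Also $U_N(s)=P_s(A)$ and $P_s(B)\subset U_{N_B}(s)$. Finally,
\begin{equation}\label{margin}
P_{\delta_{k-1}}(F)\subset U_K(\delta_{k-1}),\qquad\text{where $F$ is the vertex set of $U_K(\delta_k)$.}
\end{equation}
Indeed, let $z$ be a vertex of a simplex $\tau$ of $P_{\delta_{k-1}}(F)$. Every $v\in\ell_{\delta_{k-1}}(\tau)$ satisfies $d(v,z)<2\rho-\delta_{k-1}\le2\rho-2\delta_k$. Hence $\ell_{\delta_{k-1}}(\tau)$ is a face of $\ell_{\delta_k}(z)\in K$.

\emph{Step 2: blocks.} We construct countable aspherical complexes $M_\sigma$, for $\sigma\in N$, whose unions $M_K=\bigcup_{\sigma\in K}M_\sigma$ satisfy $M_K\cap M_L=M_{K\cap L}$. After stage $k$ we will have a cellular map $\psi$ on $U_{N_B\cup N^{(k)}}(\delta_k)$ that sends $U_K(\delta_k)$ into $M_K$ for each $K\subset N_B\cup N^{(k)}$.

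At stage $-1$, put $M_\sigma=\sigma$ for $\sigma\in N_B$, and $\psi=\nu$. At stage $k\ge0$, for each $k$-simplex $\sigma\notin N_B$, attach $U_\sigma(\delta_k)$ to $M_{\partial\sigma}$ along $U_{\partial\sigma}(\delta_k)$ by means of $\psi$. This also extends $\psi$ over $U_\sigma(\delta_k)$. Then attach countably many cells of dimension at least $3$ to obtain an aspherical complex $M_\sigma$.

Let $F$ be the vertex set of $U_{\partial\sigma}(\delta_k)$. By \eqref{margin}, $\psi$ restricts to a map $P_{\delta_{k-1}}(F)\to M_{\partial\sigma}$. There is an obvious map $M_{\partial\sigma}\cup_\psi U_\sigma(\delta_k)\to M_{\partial\sigma}\cup_\psi P_{\delta_k}(Z)$ that is the identity on $M_{\partial\sigma}$. So Lemma \ref{inj} gives:
\begin{equation}\label{block}
M_{\partial\sigma}\to M_\sigma\ \text{ is $\pi_1$-injective for }\sigma\notin N_B .
\end{equation}
After stage $n$ we have a map $\psi\colon P_\delta(A)\to M_N$.

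\emph{Step 3: asphericity.} Let $W$ be an aspherical complex containing $N_B$ as a subcomplex, with $W\cap M_N=N_B$. For $K\supset N_B$ put $W_K=W\cup M_K$. We show, by induction on the number of simplices of $L\supset N_B$, that $W_L$ is aspherical and that $W_K\to W_L$ is $\pi_1$-injective whenever $N_B\subset K\subset L$.

For $L=N_B$ there is nothing to prove. Given $K\ne L$, choose a maximal simplex $\sigma$ of $L$ not in $K$, and let $L'=L\setminus\{\sigma\}$. Then
$$W_L=W_{L'}\cup M_\sigma,\qquad W_{L'}\cap M_\sigma=M_{\partial\sigma}.$$
Put $J=N_B\cup\partial\sigma\subset L'$. The complex $W_J$ is the union of $W$ and $M_{\partial\sigma}$ along $N_B\cap\sigma$, which is a simplex or empty because $N_B$ is full. So $W_J$ is homotopy equivalent to a wedge or a disjoint union of $W$ and $M_{\partial\sigma}$. By induction, $W_J$ is aspherical and $\pi_1$-injective in $W_{L'}$. Hence the same is true of $M_{\partial\sigma}$. By \eqref{block} and Lemma \ref{wh}, $W_L$ is aspherical and $W_{L'}$ is $\pi_1$-injective in it. This completes the induction.

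Replacing $W$ by a mapping cylinder, we conclude that $W\cup_\varphi M_N$ is aspherical for every cellular map $\varphi$ from $N_B$ to an aspherical complex $W$. If $B=\emptyset$, taking $W=\emptyset$ shows that all the $M_K$ are aspherical.

\emph{Step 4: the map $q$.} Let $Y$, $Y^B$ and $Y_K$ be the mapping cylinders of
$$\psi\colon P_\delta(A)\to M_N,\qquad \psi\colon P_\delta(B)\to N_B,\qquad \psi\colon U_K(\delta)\to M_K,$$
respectively. Step 3 gives (1). It also shows that, if $B=\emptyset$, all unions of the subcomplexes $Y_\sigma$ are aspherical.

For $\sigma\in N$, the points of $A$ at distance less than $2\rho$ from some vertex of $\sigma$ span a simplex $\Delta_\sigma$ of $P_\eps(A)$. For a cell $e$ of $Y$, let $\sigma$ be the smallest simplex with $e\subset Y_\sigma$. Assign to $e$ the simplex $\Delta_\sigma$ if $e\not\subset Y^B$, and the simplex $\Delta_\sigma\cap P_\eps(B)$ if $e\subset Y^B$. The latter is nonempty, because then $\sigma\in N_B$. The assignment is monotone, and each simplex of $P_\delta(A)$ lies in the simplex assigned to it. By induction on skeleta, the inclusion of $P_\delta(A)$ extends to a cellular map $q$ sending every cell into its simplex. In particular $q(Y_\sigma)\subset\Delta_\sigma$ and $q(Y^B)\subset P_\eps(B)$.
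\end{proof}

\section{Ideal boundary}\label{bd}

\begin{prop}\label{Dsha}
A compact metric space satisfying {\rm(D)} is strongly hereditarily aspherical.
\end{prop}

\begin{proof}
Embed $Z$ in $Q$ so that all odd coordinates vanish on $Z$. Fix $\theta>0$. Choose $\eps$ such that sets of $d$-diameter at most $\eps$ have diameter at most $\theta$ in $Q$. Let $\delta$ be given by Proposition \ref{res}, and let $A\subset Z$ be a finite set whose open $\delta/2$-balls cover $Z$. A partition of unity gives a map $\alpha\colon Z\to P_\delta(A)$.

Take $Y$, $q$ and the subcomplexes $Y_\sigma$ from Proposition \ref{res}(2). Let $b\colon Y\to Q$ be $q$ followed by the affine map $P_\eps(A)\to Q$. Then $|b\alpha(z)-z|\le\theta$ for $z\in Z$, and each $b(Y_\sigma)$ has diameter at most $\theta$.

We may assume that $Y$ is locally finite. To see this, replace $Y$ by the mapping telescope of an exhaustion by finite subcomplexes beginning with $P_\delta(A)$, and replace each $Y_\sigma$ by its preimage. This does not change the homotopy types of the unions.

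Let $O_\sigma$ be the standard open neighbourhood of $Y_\sigma$ \cite[Proposition A.5]{Hat}, formed with the same parameters for all $\sigma$. Every union of sets $O_\sigma$ deformation retracts to the corresponding union of the $Y_\sigma$, so it is aspherical. We take the neighbourhoods so thin that each $b(O_\sigma)$ has diameter at most $3\theta$.

By (Q1), $M=Y\times Q$ is a $Q$-manifold. We regard $b$ as a map on $M$, and embed $Z$ in $M$ by $e(z)=(\alpha(z),z)$. Choose an odd $i$ with $2^{-i}\le\theta$. The set $Q^\circ=\{x\in Q:x_i<2^{-i}\}$ is open in $Q$ and contains $Z$ as a $\cZ$-set.

Extend the map $e(z)\mapsto z-b\alpha(z)$ to a map of $M$ into the closed $\theta$-ball of $\ell^2$. Add it to $b$ and apply the nearest point retraction onto $Q$. Then replace the $i$-th coordinate by a proper function $M\to[0,2^{-i})$ vanishing on $e(Z)$. The result is a proper map $M\to Q^\circ$ that is $2\theta$-close to $b$ and sends $e(z)$ to $z$.

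By (Q2) there is a $\cZ$-embedding $M\to Q^\circ$ that is $3\theta$-close to $b$ and sends $e(z)$ to $z$. By (Q3) it extends to an open embedding $c\colon M\times[0,1)\to Q^\circ$. After shortening the collar lines, we have $|c(x,t)-b(x)|\le4\theta$ for all $x,t$. The sets $c(O_\sigma\times Q\times[0,1))$ are open in $Q$, cover $Z$, and have diameter at most $11\theta$. All their unions are aspherical.
\end{proof}

\begin{lem}\label{AHAD}
Let $\overline X=X\sqcup Z$ be a controlled $\cZ$-compactification of a proper metric space $X$. If $X$ is AHA, then $Z$ satisfies {\rm(D)}.
\end{lem}

\begin{proof}
Rips complexes of subsets of $X$ are taken with respect to $d_X$, and those of $Z$ with respect to the metric $d$ of $\overline X$. Let $R\ge1$ be the AHA constant for $r=1$. Given $\eps>0$, put $\eta=\eps/20$. Choose $t_1>0$ such that $H_t$ moves points by at most $\eta$ for $t\le t_1$. The set $K=H_{t_1}(\overline X)$ is a compact subset of $X$. Choose an open neighbourhood $U$ of $Z$ such that, for $x\in U\cap X$, the closed $d_X$-ball of radius $R$ about $x$ misses $K$ and has $d$-diameter at most $\eta$.

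Since $\overline X$ is a compact ANR, there is $\delta\le\eta$ such that the inclusion of $Z$ extends to a map $P_\delta(Z)^{(2)}\to U$ under which simplices have images of $d$-diameter at most $\eta$. We verify $D(\eps,\delta)$.

Let $g$, $\Sigma$, $f$ be as in the definition, and extend $g$ to a $1$-Lipschitz map $\overline X\to\R^2$. Push $f$ into the $2$-skeleton within simplices, and compose with the map above. This gives $f_1\colon\Sigma\to U$ with $|gf_1-gf|\le2\eta$. Choose $0<t_0<t_1$ with $H_{t_0}f_1(\Sigma)\subset U$.

Form a $2$-sphere $S$ by attaching to each boundary circle of $\Sigma$ an annulus and then a disc. Define $s\colon S\to X$ as $H_{t_0}f_1$ on $\Sigma$, and by the homotopy $H_tf_1$, $t_0\le t\le t_1$, on the annuli. Since $\overline X$ is contractible, we can extend $s$ over the discs with values in $K$. We have $|gs-gf|\le3\eta$ on $\Sigma$, and $|gs|\ge17\eta$ on the annuli.

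Triangulate $S$, compatibly with these pieces, so that the images of simplices have $d_X$-diameter at most $1$. Let $A\subset X$ be the image of the vertex set, and let $s'\colon S\to P_1(A)$ be the induced simplicial map. Then $|gs'-gf|\le5\eta$ on $\Sigma$.

Let $A_0$ be the set of points $s(v)$, where $v$ is a vertex of $\Sigma$ with $|gs(v)|\le10\eta$. Consider a simplex of $P_R(A)$ with a vertex in $A_0$. Its vertices lie outside $K$ and satisfy $|g|\le11\eta$. So none of them is the image of a vertex of an annulus or a disc. Moreover $g$ varies by at most $\eta$ on this simplex. Hence $|g|>9\eta$ on each of its faces that has no vertex in $A_0$.

Let $\chi\colon\R^2\to S^2$ collapse $\{|w|\ge5\eta\}$ to a point $\infty$. By the previous paragraph, we obtain a continuous map $\Theta\colon P_R(A)\to S^2$ by putting $\Theta=\chi g$ on the simplices with a vertex in $A_0$, and $\Theta=\infty$ on the others. The map $\Theta s'$ is constant on the annuli and discs. On $\Sigma$ it equals $\chi gs'$, because $|gs'|>9\eta$ on the simplices of $\Sigma$ with no vertex mapped to $A_0$. So $\Theta s'$ has degree $\pm\deg(gf)$. But $s'$ is null-homotopic in $P_R(A)$. Thus $\deg(gf)=0$.
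\end{proof}

Combining Lemma \ref{AHAD} with Proposition \ref{Dsha}, we get the main theorem.

\begin{tw}\label{main}
If $X\sqcup Z$ is a controlled $\cZ$-compactification of a proper AHA metric space $X$, then $Z$ is strongly hereditarily aspherical. In particular, every $\cZ$-boundary of an AHA group is strongly hereditarily aspherical.
\end{tw}

\begin{cor}
The Osajda--Przytycki boundary of any systolic group, and the Gromov boundary of any hyperbolic systolic group, are strongly hereditarily aspherical.
\end{cor}

\begin{rems}
{\bf 1)} Let $Z$ be as in Theorem \ref{main}, and apply Lemma \ref{inj} with $\varphi$ the identity. We see that for every $\eps$ there is $\delta$ such that, for all $F\subset Z$, a loop in $P_\delta(F)$ that is null-homotopic in $P_\delta(Z)$ is null-homotopic in $P_\eps(F)$. So inclusions of closed subsets induce monomorphisms of fundamental pro-groups. For $7$-systolic groups this was proved by \'Swi\k{a}tkowski \cite{Sw}.

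{\bf 2)} The proof of Lemma \ref{AHAD} uses the AHA condition only for $2$-spheres.
\end{rems}

\section{Hyperbolic groups}\label{hyp}

Let $G$ be a non-elementary hyperbolic group with a word metric, and let $Z=\partial G$. We write $(\cdot|\cdot)$ for the Gromov product at the identity, and $\asymp$ for equality up to a bounded factor. Fix a visual metric $d(x,y)\asymp e^{-a(x|y)}$ on $Z$, scaled so that $Z$ has diameter at most $1$; see \cite[Chapter III.H]{BH}. The space $Z$ is perfect, and it is doubling by \cite[Theorem 9.2]{BS}.

For $p\in Z$, $0<\rho\le1$ and $L\ge1$, let $K(p,\rho,L)$ be the union of $P_{\rho/L}(Z)$ and the full simplex on the set $\{z:d(z,p)\ge L\rho\}$. We call the latter the \emph{outer simplex}. Given a base point $z_0\in Z$, let $\wK(p,\rho,L)$ be the pointed universal cover of the component containing $z_0$.

If $L'\ge L+d(p,p')/\rho$, then $K(p',\rho,L')\subset K(p,\rho,L)$, and the outer simplex of the first complex lies in that of the second. The inclusion has a unique pointed lift to the covers, which we call the \emph{canonical map}. A composite of canonical maps is canonical.

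\begin{lem}\label{zoom}
Let $Z$ be shape aspherical and let $n\ge2$. For every $L\ge1$ there is $L^*\ge L$ such that, for all $p$, $\rho$ and $z_0$, the canonical map $\wK(p,\rho,L^*)\to\wK(p,\rho,L)$ is zero on $H^k(\,\cdot\,;\mathbb Z)$ for $2\le k\le n$.
\end{lem}

\begin{proof}
Choose $w\in G$ on a geodesic ray from the identity to $p$, with $e^{-a|w|}\asymp\rho$. The metric $d_w(x,y)=d(w^{-1}x,w^{-1}y)$ on $Z$ is isometric to $d$. Up to bounded errors, we have $(x|y)_w=(x|y)+|w|-(x|w)-(y|w)$ and $(x|w)=\min\{(x|p),|w|\}$. Therefore
$$d_w(x,y)\asymp\frac{\rho\,d(x,y)}{\max\{d(x,p),\rho\}\,\max\{d(y,p),\rho\}},$$
with a factor $C\ge1$ independent of $p$ and $\rho$. Write $P^w_\eps$ for the Rips complex of $(Z,d_w)$.

Put $\eps=1/(4CL^3)$. If $d(x,p)<L\rho$ and $d_w(x,y)\le\eps$, then $d(x,y)\le CL\eps\,(L\rho+d(x,y))$, so $d(x,y)\le\rho/(2L)$. Hence $P^w_\eps\subset K(p,\rho,L)$. On the other hand, for any $L'\ge1$ we have $K(p,\rho,L')\subset P^w_{2C/L'}$. For the outer simplex this follows from $d(x,y)\le d(x,p)+d(y,p)$. By \eqref{uv}, there is thus $L'\ge L$, independent of $p$ and $\rho$, such that $K(p,\rho,L')\to K(p,\rho,L)$ is trivial on $\pi_k$ for $2\le k\le n$.

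Iterate this $n-1$ times to obtain $L^*$. The canonical map is then a composite of $n-1$ maps between simply connected complexes, each trivial on $\pi_2,\dots,\pi_n$. Such a composite is null-homotopic on the $n$-skeleton. Indeed, a map that is null-homotopic on the $(k-1)$-skeleton factors on the $k$-skeleton, up to homotopy, through a wedge of $k$-spheres, and the next map kills these spheres. Since restriction to the $n$-skeleton is injective on $H^k$ for $k\le n$, the lemma follows.
\end{proof}

\begin{lem}\label{linear}
If $Z=\partial G$ is shape aspherical, then it satisfies {\rm(D)} linearly.
\end{lem}

\begin{proof}
For $0<\rho\le1$ let $V$ be a maximal $\rho$-separated subset of $Z$, and let $N=P_{3\rho}(V)$. Since $Z$ is doubling, $\dim N\le n$ for some $n\ge3$ independent of $\rho$. Choose $\nu\colon Z\to V$ moving points by less than $\rho$; it defines a simplicial map $P_\rho(Z)\to N$. Orient each simplex $\sigma$ of $N$ and pick a vertex $p_\sigma$ of it. Using Lemma \ref{zoom}, define constants
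$$L_{n+1}=5,\qquad L_k=(L_{k+1}+3)^*\quad(2\le k\le n).$$

\emph{Step 1: a cochain homotopy.} Fix a base point $z_0$. We use alternating integral simplicial cochains, and write $\partial^*$ for the coboundary. For a $k$-simplex $\sigma$ of $N$, let $\hat\sigma$ be the cochain whose value on $(x_0,\dots,x_k)$ is $\pm1$ if $(\nu x_0,\dots,\nu x_k)$ is an ordering of the vertices of $\sigma$, with the sign given by the orientation, and is $0$ otherwise.

For $L\ge5$, the cochain $\hat\sigma$ vanishes on the outer simplex of $K(p_\sigma,\rho,L)$, and on this complex
$$\partial^*\hat\sigma=\sum_\tau[\tau:\sigma]\,\hat\tau .$$
Here $\tau$ runs over the $(k+1)$-simplices of $N$ containing $\sigma$, and $[\tau:\sigma]$ is the incidence number. Indeed, on $P_{\rho/L}(Z)$ this is the pull-back of the corresponding identity in $N$, and on the outer simplex both sides vanish. We pull cochains back by covering maps and by canonical maps without changing notation.

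By descending induction on $k=n,\dots,2$, we construct for each $k$-simplex $\sigma$ of $N$ a $(k-1)$-cochain $c_\sigma$ on $\wK(p_\sigma,\rho,L_k)$ that vanishes over the outer simplex and satisfies
\begin{equation}\label{homot}
\partial^*c_\sigma=\hat\sigma-\sum_\tau[\tau:\sigma]\,c_\tau .
\end{equation}
For $k=n$ the sum is empty. Since $d(p_\sigma,p_\tau)\le3\rho$, the right-hand side is defined on $\wK(p_\sigma,\rho,L_{k+1}+3)$, and it vanishes over the outer simplex. Its coboundary is
$$\sum_\tau[\tau:\sigma]\,(\hat\tau-\partial^*c_\tau)=\sum_\upsilon\Big(\sum_\tau[\upsilon:\tau][\tau:\sigma]\Big)c_\upsilon=0 .$$
Here we used that the pull-back of $c_\upsilon$ does not depend on the intermediate simplex $\tau$, because all the maps are canonical.

By Lemma \ref{zoom}, on $\wK(p_\sigma,\rho,L_k)$ the right-hand side of \eqref{homot} equals $\partial^*c$ for some cochain $c$. The preimage of the outer simplex is a disjoint union of full simplices, and on it $c$ is a cocycle of degree $k-1\ge1$. So on this preimage $c=\partial^*c'$ for some $c'$. Extend $c'$ by zero and put $c_\sigma=c-\partial^*c'$. This completes the construction.

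\emph{Step 2: degrees.} Put $L=L_2$. For $\eps>1$ the condition $D(\eps,\delta)$ holds for every $\delta$, because the convex hull of $g(Z)$ has diameter at most $1$ and so misses $0$. For $\eps\le1$ put $\rho=\eps/(L+20)$ and $\delta=\rho/L$. We verify $D(\eps,\delta)$.

Let $g$, $\Sigma$, $f$ be as in the definition. After simplicial approximation, which does not change $\deg(gf)$, we may assume that $f$ is simplicial and that $|gf|\ge\eps-\delta$ on $\partial\Sigma$. Choose a vertex of $\Sigma$ as base point, and let $z_0$ be its image.

Extend $g|_V$ affinely over $N$, and choose $y\in\R^2\setminus g(N^{(1)})$ with $|y|<\rho$. For a $2$-simplex $\sigma$ of $N$, let $\omega(\sigma)$ be the winding number of $g(\partial\sigma)$ about $y$. Then $\omega$ is a cocycle. Since $|g\nu f-y-gf|\le2\rho<\eps-\delta$, we have
$$\deg(gf)=\sum_\sigma\omega(\sigma)\,\langle f^*\hat\sigma,[\Sigma]\rangle .$$

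Suppose $\omega(\sigma)\ne0$. Then $|g(p_\sigma)|\le4\rho$, so every vertex of $f(\partial\Sigma)$ is at distance at least $L\rho$ from $p_\sigma$. Thus $f$ maps $\Sigma$ into $K(p_\sigma,\rho,L)$, and maps $\partial\Sigma$ into the outer simplex. As $\Sigma$ is planar, $f$ is trivial on $\pi_1$, and it has a unique pointed lift to $\wK(p_\sigma,\rho,L)$.

For each $3$-simplex $\tau\supset\sigma$, the canonical map then gives a pointed lift of $f$ to $\wK(p_\tau,\rho,L_3)$. By uniqueness this lift does not depend on $\sigma$. Let $m_\tau$ be the value on $[\Sigma]$ of the pull-back of $c_\tau$. The pull-back of $c_\sigma$ vanishes on $\partial\Sigma$, so \eqref{homot} yields $\langle f^*\hat\sigma,[\Sigma]\rangle=\sum_\tau[\tau:\sigma]\,m_\tau$. Therefore
$$\deg(gf)=\sum_\tau(\partial^*\omega)(\tau)\,m_\tau=0,$$
where $\tau$ runs over the $3$-simplices having a face in the support of $\omega$.
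\end{proof}

\begin{lem}\label{back}
If $Z=\partial G$ satisfies {\rm(D)} linearly, then $G$ is AHA.
\end{lem}

\begin{proof}
Let $\lambda\le1$ be such that Proposition \ref{res} holds with $\delta=\lambda\eps$ for all $\eps$. Every $x\in G$ lies within a uniformly bounded distance of a geodesic ray from the identity. So we can choose $z(x)\in Z$ with $|x|-(x|z(x))$ uniformly bounded. Since $Z$ is perfect, there are infinitely many such choices for each $x$, and we may take $z\colon G\to Z$ injective. By hyperbolicity there is $C\ge1$ such that, for all $x,y\in G$,
\begin{align}
d(z(x),z(y))&\le Ce^{-a(x|y)},\label{up}\\
e^{-a(x|y)}&\le C\max\{e^{-a|x|},\,e^{-a|y|},\,d(z(x),z(y))\}.\label{down}
\end{align}

Given $r>0$, choose $T\ge r$ with $e^{-aT}\le\lambda$, and put
$$\delta_n=Ce^{ar}e^{-anT},\qquad\eps_n=\delta_n/\lambda\le\delta_{n-1},\qquad R=4T+2a^{-1}\log(C^2e^{ar}/\lambda).$$
Let $A\subset G$ be finite, and let $A_n=\{x\in A:nT\le|x|<(n+1)T\}$. We identify $A$ with $z(A)$. Below, $P$ denotes Rips complexes for the metric $d$, and $P^G$ denotes those for the word metric. Put
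$$E_n=\bigcup_{i=0}^nP_{\delta_i}(A_i\cup A_{i+1}).$$

A simplex of $P^G_r(A)$ has its vertices in some $A_i\cup A_{i+1}$, and their Gromov products are at least $iT-r$. So \eqref{up} gives $P^G_r(A)\subset E_n$ for large $n$. On the other hand, \eqref{down} gives
$$P_{\eps_n}(A_n\cup A_{n+1})\subset P^G_R(A)\qquad\text{for every }n\ge0.$$
It therefore suffices to factor each inclusion $E_n\to P^G_R(A)$ as a composite of cellular maps $E_n\to W_n\to P^G_R(A)$, with $W_n$ aspherical.

For $n=0$, apply Proposition \ref{res} to $\emptyset\subset A_0\cup A_1$ with $\eps=\eps_0$, and take $W_0=Y$. For $n>0$, apply it to $B=A_n\subset A_n\cup A_{n+1}$ with $\eps=\eps_n$. Since $\eps_n\le\delta_{n-1}$, we can define $\varphi$ as the composite
$$Y^B\xrightarrow{\ q\ }P_{\eps_n}(A_n)\subset E_{n-1}\longrightarrow W_{n-1}.$$
The complex $W_n=W_{n-1}\cup_\varphi Y$ is aspherical. The complex $E_n$ is the union of $E_{n-1}$ and $P_{\delta_n}(A_n\cup A_{n+1})\subset Y$, and these meet in $P_{\delta_n}(A_n)\subset Y^B$. So the map $E_{n-1}\to W_{n-1}$ extends to a map $E_n\to W_n$. The map $W_{n-1}\to P^G_R(A)$ extends over $Y$ by $q$. The composite is the inclusion, as required.
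\end{proof}

\begin{tw}\label{equiv}
For a hyperbolic group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is AHA;
\item $\partial G$ is strongly hereditarily aspherical;
\item every closed subset of $\partial G$ is shape aspherical;
\item $\partial G$ is shape aspherical.
\end{enumerate}
\end{tw}

\begin{proof}
An elementary group is quasi-isometric to a point or a line and has finite boundary, so it satisfies all four conditions. Let $G$ be non-elementary. Theorem \ref{main} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) was noted in Section \ref{sha}, and (3)$\Rightarrow$(4) is trivial. Lemmas \ref{linear} and \ref{back} give (4)$\Rightarrow$(1).
\end{proof}

\begin{cor}\label{white}
A hyperbolic group $G$ with $\dim\partial G\le1$ is AHA. This applies in particular if $G$ has virtual cohomological dimension or asymptotic dimension at most $2$.
\end{cor}

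\begin{proof}
A compactum of dimension at most $1$ has arbitrarily fine open covers whose nerves are graphs, so it is shape aspherical. The second statement follows from the formulas $\dim\partial G=\operatorname{vcd}G-1$ for virtually torsion-free $G$ \cite[Corollary 1.4]{BM} and $\dim\partial G=\operatorname{asdim}G-1$ \cite{BL}.
\end{proof}

\begin{rems}
{\bf 1)} AHA passes to finitely generated subgroups \cite{JS2}. Hence, by \cite[Theorems C, D and G]{OS}, if a hyperbolic group has shape aspherical boundary, then that boundary contains no $2$-disc, and every finitely presented subgroup is of type $F_\infty$ and aspherical at infinity.

{\bf 2)} The group action cannot be dropped from Theorem \ref{equiv}. The boundary of a half-space in $\mathbb H^3$ is a $2$-disc. It is strongly hereditarily aspherical, since open planar sets are aspherical. But the half-space is not AHA, by \cite[Theorem G]{OS}.

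{\bf 3)} We do not know whether the converse of Theorem \ref{main} holds for groups that are not hyperbolic. Our proof uses hyperbolicity both for the self-similarity in Lemma \ref{zoom} and for the contraction between consecutive layers in Lemma \ref{back}.
\end{rems}

\begin{que}
Is a CAT(0) group with strongly hereditarily aspherical boundary AHA?
\end{que}

\begin{thebibliography}{Hag}

\bibitem[Be]{Be} Bestvina M., {\it Local homology properties of boundaries of groups}, Michigan Math. J. 43 (1996), 123--139.

\bibitem[BM]{BM} Bestvina M., Mess G., {\it The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem[BS]{BS} Bonk M., Schramm O., {\it Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. 10 (2000), 266--306.

\bibitem[BH]{BH} Bridson M. R., Haefliger A., {\it Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

\bibitem[BL]{BL} Buyalo S., Lebedeva N., {\it Dimension of locally and asymptotically self-similar spaces}, St. Petersburg Math. J. 19 (2008), 45--65.

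\bibitem[Ch]{Ch} Chapman T. A., {\it Lectures on Hilbert cube manifolds}, CBMS Regional Conf. Ser. in Math. 28, Amer. Math. Soc., 1976.

\bibitem[Da]{Da} Daverman R. J., {\it Hereditarily aspherical compacta and cell-like maps}, Topology Appl. 41 (1991), 247--254.

\bibitem[DD]{DD} Daverman R. J., Dranishnikov A. N., {\it Cell-like maps and aspherical compacta}, Illinois J. Math. 40 (1996), 77--90.

\bibitem[DJ]{DJ} Davis M. W., Januszkiewicz T., {\it Hyperbolization of polyhedra}, J. Differential Geom. 34 (1991), 347--388.

\bibitem[Dr]{Dr} Dranishnikov A. N., {\it On Bestvina--Mess formula}, Contemp. Math. 394 (2006), 77--85.

\bibitem[GM]{GM} Guilbault C. R., Moran M. A., {\it Proper homotopy types and $\cZ$-boundaries of spaces admitting geometric group actions}, Expo. Math. 37 (2019), 292--313.

\bibitem[Hag]{Hag} Haglund F., {\it Complexes simpliciaux hyperboliques de grande dimension}, Pr\'epublication Orsay 71, 2003.

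\bibitem[Hat]{Hat} Hatcher A., {\it Algebraic topology}, Cambridge University Press, 2002.

\bibitem[JS1]{JS1} Januszkiewicz T., \'Swi\k{a}tkowski J., {\it Simplicial nonpositive curvature}, Publ. Math. Inst. Hautes \'Etudes Sci. 104 (2006), 1--85.

\bibitem[JS2]{JS2} Januszkiewicz T., \'Swi\k{a}tkowski J., {\it Filling invariants of systolic complexes and groups}, Geom. Topol. 11 (2007), 727--758.

\bibitem[O1]{O1} Osajda D., {\it Ideal boundary of $7$-systolic complexes and groups}, Algebr. Geom. Topol. 8 (2008), 81--99; arXiv:0711.4081.

\bibitem[O2]{O2} Osajda D., {\it A combinatorial non-positive curvature I: weak systolicity}, arXiv:1305.4661.

\bibitem[OP]{OP} Osajda D., Przytycki P., {\it Boundaries of systolic groups}, Geom. Topol. 13 (2009), 2807--2880.

\bibitem[OS]{OS} Osajda D., \'Swi\k{a}tkowski J., {\it On asymptotically hereditarily aspherical groups}, Proc. Lond. Math. Soc. (3) 111 (2015), 93--126; arXiv:1304.7651.

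\bibitem[Sw]{Sw} \'Swi\k{a}tkowski J., {\it Fundamental pro-groups and Gromov boundaries of $7$-systolic groups}, J. Lond. Math. Soc. (2) 80 (2009), 649--664.

\bibitem[Wa]{Wa} Walsh J. J., {\it Dimension, cohomological dimension, and cell-like mappings}, Lecture Notes in Math. 870, Springer, 1981, 105--118.

\end{thebibliography}

\end{document}
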